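\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\ind}{\operatorname{Ind}}

\begin{document}

\title[A short proof of the Clifford theorem]{A short proof of the Clifford theorem for graded fusion categories}
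\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Galindo's Clifford theorem for module categories over a graded
fusion category using only duals and direct summands. The main step is
to check, from the universal property, that the action of a
homogeneous component on a submodule category is a relative tensor
product. Internal Homs, Morita theory and the invertibility of the
homogeneous components are not needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

{\bf 1.} Clifford theory relates the representations of a group to
those of a normal subgroup and, more generally, the modules over a
strongly graded ring to those over its trivial component. Galindo
carried this theory over to module categories, first for tensor
categories with an invertible object in each degree \cite{G0}, and then
for all graded fusion categories \cite{G}. The purpose of this note is
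to give an elementary proof of the Clifford theorem of \cite{G}.

\smallbreak
{\bf 2.} Fix a finite group $G$ and a faithfully graded fusion category
$\C=\bigoplus_{\sigma\in G}\C_\sigma$. For a subset $U\subset G$ put
$\C_U=\bigoplus_{\sigma\in U}\C_\sigma$. If $\N$ is a subcategory of a
$\C$-module category $\M$, then $\C_\sigma\overline{\otimes}\N$ consists
of the direct summands of the objects $X\otimes N$ with $X\in\C_\sigma$
and $N\in\N$. (For semisimple $\M$ these are the same as the
subquotients.) We write $\Omega_{\C_e}(\M)$ for the set of
indecomposable $\C_e$-submodule categories of $\M$, taken up to
equivalence of $\C_e$-module categories.

Induction is understood as in \cite{G}: if $K\subset G$ is a subgroup
and $\N\cong(\C_K)_A$ is the category of right modules over an algebra
$A\in\C_K$, then $\ind_{\C_K}^{\C}(\N)=\C_A$. Our statements hold for
every choice of $A$.

\smallbreak
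{\bf 3.} The result to be proved is \cite[Theorem 1.1]{G}.

\begin{teor}\label{main}
Suppose that $\M$ is an indecomposable semisimple $\C$-module category.
\begin{enumerate}
\item The rule $\sigma\cdot[\N]=[\C_\sigma\boxtimes_{\C_e}\N]$ defines a
transitive action of $G$ on $\Omega_{\C_e}(\M)$.
\item Given an indecomposable $\C_e$-submodule category $\N\subset\M$,
denote by $H$ the stabilizer of $[\N]$ and put
$\M_\N=\sum_{h\in H}\C_h\overline{\otimes}\N$. This is an indecomposable
$\C_H$-module category, and there are $\C$-module equivalences
\[
\M\cong\C\boxtimes_{\C_H}\M_\N\cong\ind_{\C_H}^{\C}(\M_\N).
\]
\end{enumerate}
\end{teor}

The same proof gives the variant in which one induces from $\N$ itself
(Corollary \ref{variant}). The applications in \cite{G} to
group-theoretical categories and to extensions are not treated here.

\smallbreak
{\bf 4.} The proof in \cite{G} goes through a 2-equivalence between
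$\C_K$-module categories and $G/K$-graded $\C$-module categories. It
depends on Ostrik's theorem \cite{O}, on a categorical version of Watts'
theorem, and on the existence and associativity of relative tensor
products.

The shortest earlier argument we know is that of Meir and Musicantov
\cite[Section 3]{MM}, who found the variant just mentioned
independently; it is followed in \cite[Section 4]{MCM}. It is brief
because it quotes several substantial results. The action of $G$ comes
from the associativity of $\boxtimes$ and from \cite[Theorem 6.1]{ENO},
a result of Morita theory which says that the $\C_\sigma$ are invertible
bimodule categories with
$\C_\sigma\boxtimes_{\C_e}\C_\tau\cong\C_{\sigma\tau}$. Ostrik's theorem,
applied to an internal Hom, then gives $\M\cong\C_A$. A further result
identifies $\C_A$ with a relative tensor product (see \cite{DSS}).

\smallbreak
{\bf 5.} We replace all of these by one observation. If $X$ and $Y$ lie
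in the same $\C_{\sigma K}$, then $Y^*\otimes X$ lies in $\C_K$, so any
morphism $X\otimes N\to Y\otimes N'$ can be written as
\[
X\otimes N\longrightarrow Y\otimes(Y^*\otimes X)\otimes N
\longrightarrow Y\otimes N'.
\]
A $\C_K$-balanced functor can be evaluated on such a composite, and this
yields the universal property of the tensor product (Proposition
\ref{key}). What remains is a statement about a transitive $G$-set.

Composites of this shape are the ladders of Morrison and Walker
\cite{MW}, used in \cite{BBJ} to compute relative tensor products. They
are close to Tambara's presentation of such products by generators and
relations \cite{T}, on which \cite{G0} is based. We borrow the idea, but
no theorem, from these papers. Corollary \ref{induced} is an analogue of
Dade's theorem \cite[Theorem 2.8]{D}; both it and the case $K=\{e\}$ of
Proposition \ref{key} are essentially in \cite[Sections 3 and 4]{G}. The
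final orbit argument is the classical one, also used in \cite{G,MM}. Our
contribution is the direct proof of Proposition \ref{key}, and the
remark that the theorem needs nothing else.

\smallbreak
{\bf 6.} Section 2 fixes conventions. Section 3 contains the key
proposition and its consequence for induced module categories. Theorem
\ref{main} is proved in Section 4.

\section{Preliminaries}

The ground field $k$ is arbitrary. Categories and functors are
$k$-linear, and semisimple categories have finitely many simple objects
up to isomorphism. An additive category is \emph{Karoubian} if its
idempotents split. Module categories are Karoubian, and are semisimple
only when we say so. Subcategories are full and closed under finite
direct sums and direct summands. As usual we suppress associativity and
unit constraints. We write $XY$ for $X\otimes Y$, and $Xf$, $fX$ for
$\id_X\otimes f$, $f\otimes\id_X$.

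\subsection{Module categories}\label{modules}

Let $\D$ be a fusion category. Each $Y\in\D$ has a dual $Y^*$, with
$\ev_Y:Y^*Y\to\unit$ and $\coev_Y:\unit\to YY^*$. In any $\D$-module
category, duality gives a linear bijection
$\Hom(L,YL')\to\Hom(Y^*L,L')$, $f\mapsto f^\flat$, where
\begin{equation}\label{mate}
f^\flat=(\ev_Y L')\circ(Y^*f),\qquad f=(Yf^\flat)\circ(\coev_Y L).
\end{equation}
If $Y\neq0$, then $\coev_Y$ is nonzero. It is therefore a split
monomorphism, as $\unit$ is simple and $\D$ is semisimple. Hence
\begin{equation}\label{summand}
L\text{ is a direct summand of }Y(Y^*L)\text{ whenever }Y\neq0.
\end{equation}

Suppose that $\M$ is a semisimple $\D$-module category. By \eqref{mate},
the objects with no nonzero morphism to a given submodule category form
a complementary submodule category. So the indecomposable submodule
categories of $\M$ are the minimal nonzero ones, and $\M$ is their
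direct sum.

\subsection{Tensor products of module categories}\label{tensor}

We recall the definitions from \cite[Section 3]{ENO}. Let $\Pc$ be a
right and $\N$ a left $\D$-module category. A \emph{balanced functor} is
a bilinear functor $F:\Pc\times\N\to\A$ with natural isomorphisms
$b_{X,D,N}:F(XD,N)\to F(X,DN)$, $D\in\D$, satisfying
\begin{equation}\label{balanced}
b_{X,ED,N}=b_{X,E,DN}\circ b_{XE,D,N}.
\end{equation}
Taking $E=D=\unit$ shows that $b_{X,\unit,N}=\id$. Balanced functors and
natural transformations commuting with $b$ form a category
$\Bal(\Pc\times\N,\A)$.

A balanced functor $B:\Pc\times\N\to\T$, with $\T$ Karoubian, is a
\emph{tensor product} if composition with $B$ is an equivalence
$\Fun(\T,\A)\to\Bal(\Pc\times\N,\A)$ for all Karoubian $\A$. One then
writes $\T=\Pc\boxtimes_\D\N$. For semisimple $\Pc$, $\N$ and $\T$ this
implies the universal property in \cite{ENO}, because abelian categories
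are Karoubian and linear functors on semisimple categories are exact.

If $\Pc$ is an $(\E,\D)$-bimodule category, the action of $\E$ on
$\Pc\boxtimes_\D\N$ is characterized by the requirement that $B$ commute
with $\E$ in the first variable:
\[
B(WX,N)=WB(X,N),\qquad b_{WX,D,N}=Wb_{X,D,N}\qquad(W\in\E).
\]
Indeed, two such tensor products $B,B'$ are related by an equivalence
$\Phi$ and a balanced isomorphism $\theta:\Phi B\to B'$. The balanced
isomorphism $(W\theta_{X,N})^{-1}\circ\theta_{WX,N}$ extends uniquely to
an isomorphism $\Phi(W-)\to W\Phi(-)$. These make $\Phi$ an $\E$-module
functor, since the axioms need only be checked on the objects $B(X,N)$,
where they are immediate.

We shall also use the standard fact that functors extend to direct
summands \cite[Section 6.5]{B}:

\smallbreak
$(*)$ \emph{If $J:\Lc\to\T$ is fully faithful and each object of $\T$ is
a direct summand of an object $J(L)$, then composition with $J$ is an
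equivalence $\Fun(\T,\A)\to\Fun(\Lc,\A)$ for all Karoubian $\A$.}

\smallbreak\noindent
The extension of $T:\Lc\to\A$ sends the image of an idempotent $J(p)$ to
the image of $T(p)$.

\subsection{Graded fusion categories}

For the category $\C$ of the introduction we have
$\C_\sigma\otimes\C_\tau\subset\C_{\sigma\tau}$ and $\C_\sigma\neq0$ for
all $\sigma,\tau\in G$. The dual of an object of $\C_\sigma$ lies in
$\C_{\sigma^{-1}}$. From now on we abbreviate
$\C_\sigma\overline{\otimes}\N$ to $\sigma\N$. It is closed under direct
sums, since $XN\oplus X'N'$ is a summand of $(X\oplus X')(N\oplus N')$.

\begin{lem}\label{assoc}
For any subcategory $\N$ of a $\C$-module category,
$\sigma(\tau\N)=(\sigma\tau)\N$.
\end{lem}

\begin{proof}
The inclusion $\subset$ is clear. Choose $0\neq Y\in\C_\sigma$. If
$Z\in\C_{\sigma\tau}$ and $N\in\N$, then $Y^*Z\in\C_\tau$, and $ZN$ is a
summand of $Y((Y^*Z)N)$ by \eqref{summand}.
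\end{proof}

\section{Induced module categories}

In this section $K\subset G$ is a subgroup, $\M$ is a $\C$-module
category, and $\N\subset\M$ is a $\C_K$-submodule category. For
$\kappa\in K$, Lemma \ref{assoc} gives
$(\sigma\kappa)\N=\sigma(\kappa\N)\subset\sigma\N$. Thus $\sigma\N$
depends only on the coset $\sigma K$, and the action restricts to a
$\C_K$-balanced functor $\C_{\sigma K}\times\N\to\sigma\N$.

\begin{prop}\label{key}
The action $\C_{\sigma K}\times\N\to\sigma\N$ is a tensor product over
$\C_K$.
\end{prop}

\begin{proof}
Let $\Lc$ be the category of pairs $(X,N)\in\C_{\sigma K}\times\N$ in
which a morphism $(X,N)\to(Y,N')$ is a morphism $XN\to YN'$ of $\M$. The
obvious functor $\C_{\sigma K}\times\N\to\Lc$ is balanced by the
morphisms $\beta_{X,D,N}:(XD,N)\to(X,DN)$ given by $\id_{XDN}$. By
$(*)$, applied to $\Lc\to\sigma\N$, it is enough to show that the
restriction
\[
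\Fun(\Lc,\A)\longrightarrow\Bal(\C_{\sigma K}\times\N,\A)
\]
is an equivalence.

A \emph{factorization} of $f:XN\to YN'$ is a pair of morphisms
$u:X\to YD$ and $v:DN\to N'$, with $D\in\C_K$, such that
$f=(Yv)\circ(uN)$. Since $Y^*X\in\C_K$, equation \eqref{mate} shows that
every $f$ has the factorization $(\coev_Y X,f^\flat)$. Hence every
morphism of $\Lc$ is a composite $(Yv)\circ\beta_{Y,D,N}\circ(uN)$. A
family of morphisms between two functors on $\Lc$ is therefore natural
exactly when it is natural in $X$ and $N$ and commutes with the images
of $\beta$. So restriction is fully faithful.

It remains to extend a balanced functor $(F,b)$ to $\Lc$. For a
factorization $(u,v)$ of $f$, put
\[
\langle u,v\rangle=F(Y,v)\circ b_{Y,D,N}\circ F(u,N):
F(X,N)\longrightarrow F(Y,N').
\]
By \eqref{mate} we have $u=(Yu^\flat)\circ(\coev_Y X)$ and
$f^\flat=v\circ(u^\flat N)$. Naturality of $b$ with respect to
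$u^\flat:Y^*X\to D$ then gives
\[
\langle u,v\rangle=\langle\coev_Y X,f^\flat\rangle .
\]
Thus $T(f):=\langle u,v\rangle$ depends only on $f$, and is linear in
$f$. Factorizations with $D=\unit$ show that $T$ agrees with $F$ on
$\C_{\sigma K}\times\N$; in particular it preserves identities. The
factorization $(\id_{XD},\id_{DN})$ shows that
$T(\beta_{X,D,N})=b_{X,D,N}$.

Finally, let $f':YN'\to ZN''$ have a factorization $u':Y\to ZE$,
$v':EN'\to N''$. Then $u''=(u'D)\circ u$ and $v''=v'\circ(Ev)$ form a
factorization of $f'\circ f$. By naturality of $b$ and \eqref{balanced},
\begin{align*}
T(f')\circ T(f)
&=F(Z,v')\circ b_{Z,E,N'}\circ F(u',v)\circ b_{Y,D,N}\circ F(u,N)\\
&=F(Z,v'')\circ b_{Z,E,DN}\circ b_{ZE,D,N}\circ F(u'',N)\\
&=\langle u'',v''\rangle=T(f'\circ f).
\end{align*}
So $T$ is a functor on $\Lc$ whose restriction is $(F,b)$.
\end{proof}

\begin{corol}\label{induced}
Suppose that $\M=\bigoplus_{\sigma K\in G/K}\sigma\N$. Then
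$\M\cong\C\boxtimes_{\C_K}\N$ as $\C$-module categories. If
$\N\cong(\C_K)_A$ as $\C_K$-module categories, then also $\M\cong\C_A$
as $\C$-module categories.
\end{corol}

\begin{proof}
The action $\C\times\N\to\M$ is the direct sum, over the cosets, of the
tensor products of Proposition \ref{key}. Hence it is a tensor product,
and it commutes with $\C$ in the first variable. This proves the first
claim.

Since $A\in\C_K$, we have
$\C_A=\bigoplus_{\sigma K\in G/K}(\C_{\sigma K})_A$. Moreover
$(\C_{\sigma K})_A=\sigma\bigl((\C_K)_A\bigr)$, by \eqref{summand} with
$0\neq Y\in\C_\sigma$. So the first claim applies to
$(\C_K)_A\subset\C_A$ as well, and
$\C_A\cong\C\boxtimes_{\C_K}(\C_K)_A\cong\C\boxtimes_{\C_K}\N$.
\end{proof}

\begin{obs}
For $K=\{e\}$, $\M=\C$ and $\N=\C_\tau$, Proposition \ref{key} gives the
equivalence $\C_\sigma\boxtimes_{\C_e}\C_\tau\cong\C_{\sigma\tau}$ of
\cite[Theorem 6.1]{ENO}, which is the starting point of the proof in
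\cite{MM}.
\end{obs}

\section{Clifford theory for graded fusion categories}

Now $\M$ is an indecomposable semisimple $\C$-module category. Let
$\Lambda$ be the set of its indecomposable $\C_e$-submodule categories,
with no identifications made, so that $\M=\bigoplus_{\N\in\Lambda}\N$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) A subcategory $\N$ is a $\C_e$-submodule category if and only if
$e\N=\N$. By Lemma \ref{assoc}, the rule $\N\mapsto\sigma\N$ is thus an
action of $G$ on the set of $\C_e$-submodule categories of $\M$. It
preserves inclusions, so it permutes the minimal nonzero ones, which are
the elements of $\Lambda$. The sum of the members of an orbit in
$\Lambda$ is a nonzero $\C$-submodule category, hence is all of $\M$.
Therefore $\Lambda$ is a single orbit.

By Proposition \ref{key} with $K=\{e\}$, we have
$\sigma\N\cong\C_\sigma\boxtimes_{\C_e}\N$ as $\C_e$-module categories.
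In particular $[\sigma\N]$ depends only on $[\N]$. The transitive action
on $\Lambda$ therefore descends to the quotient $\Omega_{\C_e}(\M)$,
where it is given by the stated rule.

\smallbreak
(2) Let $S$ be the stabilizer of $\N$ in $\Lambda$. Then $S\subset H$
and $\Lambda\cong G/S$. The category $\M_\N$ is the sum of the members
of the $H$-orbit of $\N$, so it is a $\C_H$-submodule category. A
nonzero $\C_H$-submodule category of $\M_\N$ contains one member of this
orbit, and hence all of them. Thus $\M_\N$ is indecomposable. The
subsets $\sigma H/S$ partition $G/S$, so
\[
\M=\bigoplus_{\sigma H\in G/H}\ \bigoplus_{hS\in H/S}(\sigma h)\N
=\bigoplus_{\sigma H\in G/H}\sigma\M_\N .
\]
Corollary \ref{induced}, with $K=H$, completes the proof.
\end{proof}

Part (2) used nothing about $H$ except that it is a subgroup containing
$S$. Replacing $H$ by $S$ we recover \cite[Corollary 4.4]{G} and
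\cite[Theorem 1]{MM}.

\begin{corol}\label{variant}
Let $\N\in\Lambda$ and $S=\{\sigma\in G:\sigma\N=\N\}$. Then $\N$ is a
$\C_S$-module category which is indecomposable over $\C_e$, and
$\M\cong\C\boxtimes_{\C_S}\N\cong\ind_{\C_S}^{\C}(\N)$ as $\C$-module
categories. \qed
\end{corol}

\begin{obs}
The two stabilizers can differ. If $\M=\C$ is the category of $G$-graded
vector spaces, then $S=\{e\}$ and $H=G$.
\end{obs}

\end{document}
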